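\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remark*}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\HH}{\mathbb{H}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\gr}{\mathrm{gr}}

\title{Log Calabi-Yau pairs without Landau-Ginzburg mirrors}
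\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Auroux has shown that holomorphic discs of negative Maslov index can cause
the SYZ construction for a log Calabi-Yau pair to produce an extended
deformation of a Landau-Ginzburg model, and has asked which varieties have
a genuine Landau-Ginzburg mirror. We show that for some pairs no
construction can produce one. Our main example is a smooth projective
8-fold with a normal crossings anticanonical divisor whose complement is
fibered by special Lagrangian tori. For every K\"ahler form, its small
quantum cohomology is incompatible with that of any algebraic or rigid
analytic Landau-Ginzburg model of dimension at most 8 with projective
critical locus. We also construct a log Calabi-Yau 11-fold which has no
quasi-projective Landau-Ginzburg mirror of any dimension. The main
ingredient is a rigidity theorem: a Landau-Ginzburg model whose
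closed-string invariants resemble those of an abelian variety is
Morse-Bott along an abelian variety.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Landau-Ginzburg mirrors and their extended deformations}
Let $X$ be a compact K\"ahler manifold with a reduced normal crossings
anticanonical divisor $D$. A basic expectation of mirror symmetry is that
$X$ is mirror to a Landau-Ginzburg model, that is, to a Calabi-Yau manifold
$Y$ together with a function $W$; see for instance
\cite[Conjecture 1.1]{Au07} or \cite[Conjecture 2.12]{Kan}. In the
Strominger-Yau-Zaslow picture \cite{SYZ,Au07,AAK,Yuan}, $Y$ is a rigid
analytic space of the same dimension as $X$, obtained by dualizing a
Lagrangian torus fibration on $X\setminus D$. Discs of Maslov index $0$
correct the gluing of $Y$, and discs of Maslov index $2$ define $W$.
Landau-Ginzburg mirrors of larger dimension have also been proposed for
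varieties with no anticanonical divisor at all \cite{GKR,AAK}.

Auroux \cite{Au23} discovered that the SYZ construction can break down when
$D$ contains rational curves of negative Chern number. He found a 4-fold in
which stable discs of Maslov index $-2$ destroy the cocycle condition for
the gluing maps. He proposed that the mirror should then be an
\emph{extended deformation}, given by a solution
$W^{(0)}+W^{(1)}+W^{(2)}+\cdots$ of a master equation, where $W^{(i)}$ is an
$i$-cochain with values in $\Lambda^iT$ which counts discs of Maslov index
$2-2i$. He also raised the question of which varieties possess a genuine
Landau-Ginzburg mirror \cite[\S 1.1]{Au23}.

An inconsistent scattering diagram does not answer this question, because
it depends on the divisor and on the fibration. In fact the compact 4-fold
of \cite[\S 2.7]{Au23} is a toric variety, as one sees by moving the point
$1$ to $0$ in both $\CP^1$ factors. Its quantum cohomology is therefore the
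Jacobian ring of an ordinary superpotential \cite{FOOO}. One might hope
that extended deformations can always be avoided in some such way. We prove
that they cannot.

To exclude all possible constructions at once, we use a weak notion of
mirror. Let $\K$ be the Novikov field over $\C$, with formal variable $T$.
For a projective $n$-fold $X$ with a K\"ahler form $\omega$, let $QH^*(X)$
be $H^*(X;\K)$ with the small quantum product, in which a curve class
$\beta$ has weight $T^{\omega(\beta)}$. The quantum connection on
$H^*(X;\K)[[u]]$ is
$$\nabla=u\partial_u-u^{-1}\,c_1(X)*{}+\tfrac12(\deg-n).$$

A \emph{Landau-Ginzburg model} of dimension $N$ is a pair $(Y,W)$, where $Y$
is a smooth separated algebraic variety or rigid analytic space over $\K$,
of pure dimension $N$, which carries a nowhere vanishing $N$-form $\Omega$,
and $W\in\O(Y)$ is a function whose reduced critical locus is projective.
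Its closed-string invariants are
$$R^*(Y,W)=\HH^*\bigl(Y,(\Lambda^*T_Y,\iota_{dW})\bigr),\qquad
\cH^*(Y,W)=\HH^*\bigl(Y,(\Omega^*_Y[[u]],\,ud+dW)\bigr),$$
computed with \v{C}ech cochains for an affine or affinoid cover. We place
$\Lambda^pT_Y$ in degree $-p$, so that $R^*$ is a graded commutative algebra
and $W$ defines a class $[W]\in R^0$. The connection $\nabla$ on $\cH^k$ is
induced by the operator $u\partial_u-W/u-p+k/2$ on $p$-forms. The even part
$\cH^{ev}$ is the sum of the $\cH^k$ with $k\equiv N$ mod $2$.

\begin{definition}\label{def:mirror}
$(Y,W)$ is a \emph{mirror} of $(X,\omega)$ if there exist
\begin{enumerate}
\item an isomorphism of $\Z/2$-graded algebras $QH^*(X)\simeq R^*(Y,W)$
taking $c_1(X)$ to $[W]$;
\item an isomorphism of $\K[[u]]$-modules with connection
$H^{ev}(X;\K)[[u]]\simeq\cH^{ev}(Y,W)$.
\end{enumerate}
\end{definition}

These are standard parts of closed-string mirror symmetry \cite{KKP,FOOO}.
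They are also expected consequences of homological mirror symmetry, since
$R^*$ computes the Hochschild cohomology of matrix factorizations \cite{LP}.
We do not ask for any compatibility between (1) and (2), or with pairings,
Hodge numbers or variations of the K\"ahler class.

\subsection{A log Calabi-Yau 8-fold with no Landau-Ginzburg mirror}
Let $C$ be the square elliptic curve, and let $H_1,\dots,H_6\subset C^6$ be
the coordinate divisors. Choose three torus fixed points $p_1,p_2,p_3$ of
$\CP^1\times\CP^1$. Our main example is obtained from
$C^6\times\CP^1\times\CP^1$ by blowing up in turn the proper transforms of
\begin{equation}\label{eq:centers}
H_1\times p_1,\quad H_2\times p_1,\quad H_3\times p_2,\quad H_4\times p_2,
\quad H_5\times p_3,\quad H_6\times p_3.
\end{equation}

\begin{theorem}\label{thm:main}
Let $n\geq 8$, let $X$ be the product of this 8-fold with $C^{n-8}$, and let
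$D\subset X$ be the proper transform of the toric boundary of
$\CP^1\times\CP^1$, which is a simple normal crossings anticanonical divisor.
\begin{enumerate}
\item For a suitable K\"ahler form, $X\setminus D$ carries a special
Lagrangian torus fibration whose discriminant has codimension $2$.
\item For every K\"ahler form, $X$ has no mirror of dimension at most $n$.
\end{enumerate}
\end{theorem}

As in \cite{Au07}, ``special'' refers to a holomorphic volume form with
poles along $D$, and the metric is not required to be Ricci-flat. Thus all
the input of the SYZ construction is present, but no system of instanton
corrections can turn the dual fibration into a mirror in the sense of
Definition \ref{def:mirror}.

One may next try to add variables to the mirror. For algebraic models this
also fails in general.

\begin{theorem}\label{thm:anydim}
$(1)$ Let $X$ be the above 8-fold and let $k\geq 1$. For every K\"ahler form
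on the $8k$-fold $X^k$, any mirror $(Y,W)$ with $Y$ quasi-projective has
dimension at least $9k$.

$(2)$ There is a smooth projective 11-fold, with a simple normal crossings
anticanonical divisor and a K\"ahler form of rational class, which has no
quasi-projective mirror of any dimension.
\end{theorem}

\begin{remark*}
Calabi-Yau manifolds which lack a projective Calabi-Yau mirror are familiar:
rigid threefolds are one example, and certain abelian varieties with
complexified K\"ahler classes are another \cite{GLO}. The obstruction here
is different. It comes from the rational curves of $X$, and it vanishes for
the products from which $X$ is obtained by blowing up. On the other hand,
our examples are not rational, and we do not treat orbifold mirrors. We do
not claim an SYZ fibration for the 11-fold, and we leave open whether the
8-fold has a mirror of dimension $9$ or more.
\end{remark*}

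\subsection{The obstruction}
In all the examples, one generalized eigenspace of $c_1(X)*$ is the
cohomology ring of an abelian variety. Near the corresponding critical
value, a mirror would have the following form.

\begin{definition}\label{def:abelian}
A Landau-Ginzburg model with connected critical locus is of
\emph{abelian type $d$} if:
\begin{enumerate}
\item $R=R^*(Y,W)$ is, as a $\Z/2$-graded algebra, an exterior algebra on
$2d$ odd generators;
\item $[W]$ is a nonzero element of $\m^4$, where $\m\subset R$ is the
maximal ideal;
\item there is a finite-dimensional $\K$-subspace
$\cE\subset\cH^{ev}[u^{-1}]$ on which $\nabla=-d/2$, such that
$\cH^{ev}[u^{-1}]=\cE((u))$ and $\cH^{ev}\subset\cE[[u]]$.
\end{enumerate}
We then set $U=\m/\m^2$, and let $w\in\Lambda^4U=\m^4/\m^5$ be the class of
$[W]$.
\end{definition}

\begin{theorem}\label{thm:rigidity}
Let $(Y,W)$ be of abelian type $d$ and of dimension $d+c$. Assume that
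$c=2$ or that $Y$ is quasi-projective. Then the critical scheme of $W$ is an
abelian variety of dimension $d$, and there is a splitting $U=V\oplus V'$
with $w\in\Lambda^2V\otimes\Lambda^2V'$ such that:
\begin{enumerate}
\item $(\iota_\xi\iota_{\xi'}w)^{c+1}=0$ for all $\xi,\xi'\in V^*$;
\item if $Y$ is quasi-projective, $w$ is annihilated by a nonzero element of
$\mathrm{Hom}(V,V')\subset\mathfrak{gl}(U)$.
\end{enumerate}
\end{theorem}

The tensor $w$ lies in $H^2(\Lambda^2T)$ of the critical locus, like
Auroux's term $W^{(2)}$. In an extended deformation such a class can be
arbitrary, because every constant element of
$\bigoplus_i\Omega^{0,i}(\Lambda^iT)$ on a complex torus solves the master
equation. In a genuine model it is locally a sum of $c$ squares, one for each
direction normal to the critical locus, and (1) expresses this. For our
8-fold $c=2$, while the Gromov-Witten invariants give a quadratic form of
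rank $3$.

Pomerleano and Preygel observed that a Morse-Bott superpotential produces a
class in $H^2(\Lambda^2T)$ of its critical locus, and Teleman \cite{Tel}
computed the resulting deformation in general. Lemma \ref{l:teleman} below is
a form of the leading term of his formula. We combine it with a counting
argument of the kind used in Bott's vanishing theorem \cite{Bott}. Most of
our work goes into showing that a hypothetical mirror, about whose
singularities nothing is assumed, has to be Morse-Bott. The idea of studying
the eigenspaces of $c_1*$ separately comes from \cite{KKP,Iri,KKPY}, although
we do not use the blowup formula of \cite{Iri}.

Section \ref{s:examples} constructs the examples and computes $w$. Section
\ref{s:rigidity}, which is independent of it, proves Theorem
\ref{thm:rigidity}. The two are compared in Section \ref{s:proofs}.

\section{The examples and their quantum cohomology}\label{s:examples}

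\subsection{The geometric setup}\label{ss:setup}
Let $C=\C/\Z[\sqrt{-1}]$ and $F=\CP^1\times\CP^1$, with coordinates
$(\zeta_1,\zeta_2)$. Set $p_1=(0,0)$, $p_2=(0,\infty)$ and $p_3=(\infty,0)$.
We start from:
\begin{itemize}
\item an abelian variety $A$ of dimension $d$;
\item surjective morphisms $\phi_1,\dots,\phi_m:A\to C$ with connected
fibers, such that the divisors $H_i=\phi_i^{-1}(0)$ are distinct and have
normal crossings;
\item a map $\nu:\{1,\dots,m\}\to\{1,2,3\}$.
\end{itemize}
Let $X$ be obtained from $A\times F$ by blowing up, for $i=1,\dots,m$ in
turn, the copy of $H_i$ inside the proper transform of $A\times p_{\nu(i)}$.
This proper transform remains isomorphic to $A$ at each step. All fibers of
$X\to A$ have dimension $2$, so this map is flat.

Write $E_i$ for the exceptional divisors, $h_i$ for the pullback of $[H_i]$,
and $x,y$ for the pullbacks of the point classes of the two factors of $F$.
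Locally on $A$ the blowups are toric. Each center has codimension $3$ and
lies in two boundary components. Hence the proper transform $D$ of
$A\times\partial F$ is a simple normal crossings anticanonical divisor, and
$$c_1(X)=2x+2y-2\textstyle\sum E_i.$$

In the \emph{universal case}, $A=C^m$ and the $\phi_i$ are the coordinates
$z_i$. Every other case is a pullback of this one. The 8-fold
\eqref{eq:centers} is the universal case with $m=6$ and
$\nu=(1,1,2,2,3,3)$.

If we replace $(C,0)$ by $(\CP^1,0)$ in the universal case, we get a toric
variety $P\to(\CP^1)^m$. To compare it with $X$, let $C'\to C$ be an isogeny
with kernel $\{0,\tau\}$. There is a map $g:C'\to\CP^1$ of degree $2$ which
vanishes at $0$ and $\tau$ and satisfies $g(z+\tau)=-g(z)$ (a Jacobi elliptic
function). Since blowing up commutes with flat base change,
\begin{equation}\label{eq:cover}
X':=X\times_{C^m}(C')^m=P\times_{(\CP^1)^m}(C')^m.
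\end{equation}
The deck group of the \'etale cover $X'\to X$ acts on $P$ through the compact
torus.

\subsection{The special Lagrangian fibration}

\begin{proof}[Proof of Theorem \ref{thm:main}\,(1)]
We may assume $n=8$. Choose a toric K\"ahler class on $P$ with moment polytope
$$\{(\rho,\xi)\in\R^6\times\square\ :\ 0\leq\rho_i\leq L,\ \
\rho_i+\ell_i(\xi)\geq\epsilon_i\},\qquad L>\epsilon_i.$$
Here $\square$ is a rectangle, and $\ell_i(\xi)$ is the sum of the distances
from $\xi$ to the two sides which meet at the vertex $p_{\nu(i)}$. Give $P$
the K\"ahler form obtained by reduction from $\C^{22}$. Add to it the flat
product form on $(C')^6$ and restrict to $X'$. The result descends to a
K\"ahler form on $X$. It is invariant under the group $T^2$ which rotates
$F$, with moment map $\mu=\xi$, and $X\setminus D$ is the preimage of the
interior of $\square$.

Fix $\xi$ in this interior. The level set $\mu^{-1}(\xi)\subset P$ lifts to a
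product $T^4\times\prod_i\Sigma_i\subset\C^{22}$, where
$$\Sigma_i=\{(s,s',s'')\in\C^3\ :\ |s'|^2=L-|s|^2,\ \
|s''|^2=|s|^2+\ell_i(\xi)-\epsilon_i\}.$$
The $i$-th coordinate on $(\CP^1)^6$ is $ss''/s'$, and it identifies $\CP^1$
with the quotient of $\Sigma_i$ by the 2-torus which preserves this monomial.
So $\mu^{-1}(\xi)/T^2=(\CP^1)^6$, and the reduced form is a sum of forms
pulled back from the factors. It follows that the reduced space of $X$ at
$\xi$ is $C^6$, again with a product form. Products of circles are Lagrangian
for such a form, so the fibers of
$$(\mathrm{Im}\,z_1,\dots,\mathrm{Im}\,z_6,\mu):X\setminus D\to
T^6\times\mathrm{int}(\square)$$
are Lagrangian. The action of $T^2$ is free except where $s=s''=0$ in some
$\Sigma_i$. Hence the fibers are smooth tori outside the codimension $2$ sets
$\{\mathrm{Im}\,z_i=0,\ \ell_i(\xi)=\epsilon_i\}$. Finally, contracting
$\bigwedge dz_i\wedge d\log\zeta_1\wedge d\log\zeta_2$ with the generators of
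$T^2$ gives $\pm\bigwedge dz_i$, so this volume form is real on the fibers.
\end{proof}

\subsection{Relations in quantum cohomology}
From now on $\omega$ is any K\"ahler form on $X$. Modulo $H^2(A)$ its class is
$\alpha x+\beta y-\sum\epsilon_iE_i$. Considering the exceptional lines and
the rulings of $F$ through $p_{\nu(i)}$ gives
$0<\epsilon_i<\min(\alpha,\beta)$. We set
$$a=T^{\alpha/2},\qquad b=T^{\beta/2},\qquad r_i=T^{\epsilon_i}.$$

For a morphism $X\to B$, the \emph{vertical} quantum product is the one which
only counts curves contained in the fibers. Since $A$ contains no rational
curves, the quantum product of our varieties is vertical over $A$. In
particular it is $H^*(A)$-bilinear.

\begin{lemma}\label{l:basechange}
Let $X\to B$ and $g:B'\to B$ be morphisms of smooth projective varieties.
Assume that the first is flat and that $X'=X\times_BB'$ is smooth. Then the
pullback $H^*(X)\to H^*(X')$ preserves vertical quantum products, where curves
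in $X'$ have the weights of their images.
\end{lemma}

\begin{proof}
The space $M'$ of vertical genus $0$ stable maps to $X'$ is $M\times_BB'$,
where $M$ is the corresponding space for $X$. On such a curve $T_B$ and
$T_{B'}$ pull back to trivial bundles, which have no $H^1$. The two
obstruction theories therefore differ by the cotangent complex of $g$, and
$[M']^{vir}=g^![M]^{vir}$ by the functoriality of virtual classes
\cite[\S\S5, 7]{BF}. The Gysin map $g^!$ commutes with pushforward along the
evaluation maps. By flatness it is the ordinary pullback on $H^*(X)$.
\end{proof}

\begin{lemma}\label{l:relations}
Consider the universal case with $m\leq2$. Set $s_1=+$. Set $s_2=+$ if
$\nu(2)=\nu(1)$, and $s_2=-$ otherwise. Let
$x_\pm=x-\sum_{s_i=\pm}E_i$ and $y_\pm=y-\sum_{s_i=\pm}E_i$. Then
$$x_+*x_-=a^2,\qquad y_+*y_-=b^2,\qquad
(h_i-E_i)*x_{s_i}*y_{s_i}=r_iE_i.$$
\end{lemma}

\begin{proof}
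Regard $a^2,b^2,r_i$ as formal variables which record the degrees of
$x,y,-E_i$ on a vertical curve. The relations are then identities among
Gromov-Witten invariants, so they are invariant under deformation. Since any
pair of distinct points of $F$ can be deformed to any other, we may place the
$i$-th center over $(0,0)$ if $s_i=+$, and over $(\infty,\infty)$ if $s_i=-$.
The pullback to the cover \eqref{eq:cover} is injective on $H^*(X)$. By Lemma
\ref{l:basechange}, it thus suffices to prove the relations on the
corresponding toric variety $P$. By restriction we may take $m=2$.

Let $t_1,t_2$ be the coordinates on the base of $P$. Let $\mathcal I$ be the
ideal $(t_1t_2,\zeta_1,\zeta_2)$ on $(\CP^1)^4$ if $s_2=+$, and
$(t_1,\zeta_1,\zeta_2)\cdot(t_2,\zeta_1^{-1},\zeta_2^{-1})$ if $s_2=-$. Then
$\mathcal I\cdot\O_P=\O(-E_1-E_2)$, and $\mathcal I\otimes\O(1,1,1,1)$ is
generated by its monomial sections. Hence $-\frac12K_P$ is base point free.

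The rays of the fan are generated by $\pm e_i$, $\pm f_j$ and
$e_i+s_i(f_1+f_2)$, where $e_1,e_2,f_1,f_2$ is a basis. Looking at the
coordinates equal to $\pm1$, we see that none of these vectors is a convex
combination of the others. So no curve class with $c_1=0$ is negative on
exactly one toric divisor, and the mirror map of $P$ is trivial. In this
situation, Givental's theorem for toric manifolds with nef anticanonical class
\cite{Giv} (see \cite[\S3]{GI}) states that the toric divisors $D_j$ satisfy
$$\prod_{D_j\cdot\delta>0}D_j^{\,D_j\cdot\delta}=Q^\delta
\prod_{D_j\cdot\delta<0}D_j^{-D_j\cdot\delta}$$
in quantum cohomology, for every curve class $\delta$ with Novikov variable
$Q^\delta$. We apply this to the classes given by the linear relations
$f_j+(-f_j)=0$ and $e_i+s_if_1+s_if_2=e_i+s_i(f_1+f_2)$, and set the
non-vertical Novikov variables to zero.
\end{proof}

We will also use the linear identities
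\begin{equation}\label{eq:linear}
x_--x_+=y_--y_+=\textstyle\sum s_iE_i,\qquad c_1(X)=x_++x_-+y_++y_-.
\end{equation}

\subsection{The abelian summand}
We return to the general case, and set
\begin{gather*}
\lambda=2a+2b,\qquad \gamma_i=\frac{ab}{r_i+ab},\qquad
\eta_k=\sum_{\nu(i)=k}\gamma_ih_i,\\
q(\eta)=\eta_1^2+\eta_2^2+\eta_3^2-2\eta_1\eta_2-2\eta_1\eta_3-2\eta_2\eta_3.
\end{gather*}
The quadratic form $q$ has determinant $-4$, so it has rank $3$. We order real
Novikov series by the sign of the leading coefficient. Cohomology has
coefficients in $\K$ in what follows.

\begin{proposition}\label{prop:summand}
Every eigenvalue of $c_1(X)*$ other than $\lambda$ has real part less than
$\lambda$. The projection from $H^*(A)$ to the generalized
$\lambda$-eigenspace $R_\lambda\subset QH^*(X)$ is an isomorphism of algebras.
Under this isomorphism, the component of $c_1(X)$ in $R_\lambda$ is
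\begin{equation}\label{eq:c1}
\lambda+\frac{a+b}{4ab}\,q(\eta)\mod H^{\geq6}(A).
\end{equation}
\end{proposition}

\begin{proof}
Let $\bar R=QH^*(X)/H^{>0}(A)\cdot QH^*(X)$. It has the same eigenvalues as
$QH^*(X)$, because $H^{>0}(A)$ is nilpotent. Since $H^*(A)\to H^*(H_i)$ is
onto, the classes $1,x,y,xy,E_i,E_i^2$ form a basis of $\bar R$. By Lemma
\ref{l:basechange}, the ring $\bar R$ is the same as in the universal case.

Restriction to a general fiber maps $\bar R$ onto $QH^*(F)$, where the
eigenvalues are $\pm2a\pm2b$. Restriction to general translates of the
coordinate curves of $C^m$ identifies the kernel with $\bigoplus K_i$, where
$K_i$ is the analogous kernel for a single center. The space $K_i$ is spanned
by $E_i$ and $E_i*E_i$, since the latter equals $E_i^2$ up to terms of
positive valuation. By Lemma \ref{l:relations}, as operators on $K_i$ we have
$x_+y_+=-r_i$, hence $x_-=-a^2y_+/r_i$ and $y_-=-b^2x_+/r_i$. By
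\eqref{eq:linear},
$$c_1^2=4(x_++y_-)(y_++x_-)=-4(r_i-a^2)(r_i-b^2)/r_i<0.$$
So the eigenvalues on $K_i$ are purely imaginary. This proves the first claim,
and shows that $\lambda$ is a simple eigenvalue on $\bar R$.

By Nakayama's lemma, $H^*(A)\to R_\lambda$ is onto. The unit $\varepsilon$ of
$R_\lambda$ restricts to $(x+a)(y+b)/4ab$ on $F$, so
$\int_X[pt_A]\,\varepsilon\neq0$. Every nonzero ideal of $H^*(A)$ contains the
point class $[pt_A]$. Hence the map is also injective.

It suffices to prove \eqref{eq:c1} in the universal case. The component of
$c_1$ is invariant under the involutions $z_i\mapsto-z_i$, so it is a
combination of square-free monomials in the $h_i$. By Lemma
\ref{l:basechange}, the terms of degree at most $4$ can be found by restricting
to general translates of coordinate surfaces. We may therefore assume
$m\leq2$, and compute in $R_\lambda$. Modulo $H^{\geq2}(A)$ we have
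$x_\pm=a$ and $y_\pm=b$. The last relation of Lemma \ref{l:relations} gives
$$E_i=\frac{x_{s_i}y_{s_i}}{r_i+x_{s_i}y_{s_i}}\,h_i=\gamma_ih_i
\mod H^4(A).$$
Set $S=\sum s_iE_i$. Then $(x_++x_-)^2=4a^2+S^2$ and
$(y_++y_-)^2=4b^2+S^2$, so
$$c_1=2a+\frac{S^2}{4a}+2b+\frac{S^2}{4b}
=\lambda+\frac{a+b}{4ab}\Bigl(\sum s_i\gamma_ih_i\Bigr)^2.$$
Thus the coefficient of $h_ih_j$ is $\pm\frac{a+b}{2ab}\gamma_i\gamma_j$, with
the plus sign exactly when $\nu(i)=\nu(j)$. This is \eqref{eq:c1}.
\end{proof}

\begin{remark}
The following comparison with \cite{Au23} is not used in the proofs. We have
$$\frac{a+b}{4ab}\,q(\eta)=\frac{(\eta_1+\eta_2-\eta_3)^2}{4a}
+\frac{(\eta_1-\eta_2+\eta_3)^2}{4b}-\frac{\eta_1\eta_2}{a}
-\frac{\eta_1\eta_3}{b}.$$
The two squares are of the kind that a genuine mirror can produce. Suppose now
that $\nu(i)=1$ and $\nu(j)=2$. Over a general point of $H_i\cap H_j$, the
proper transform of the line through $p_1$ and $p_2$ lies in $D$ and has Chern
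number $-2$. Together with a Maslov index $2$ disc of weight $a$, it forms a
stable disc of Maslov index $-2$ and weight $ab^2/r_ir_j$. This is the leading
term of the coefficient of $h_ih_j$ in $\eta_1\eta_2/a$. The last term has the
same interpretation.
\end{remark}

\begin{corollary}\label{cor:abelian}
Suppose that $X$ has a mirror $(Y,W)$. Then there is a Zariski open subset
$Y'\subset Y$ such that $(Y',W-\lambda)$ is a Landau-Ginzburg model of abelian
type $d$, provided that $q(\eta)\neq0$. Moreover $U\simeq H^1(A)$, and $w$
corresponds to $\frac{a+b}{4ab}q(\eta)$.

The same holds for a product of varieties of this form, with $A$ replaced by
the product of the abelian varieties, and $\lambda$, $w$ by the sums over the
factors.
\end{corollary}

\begin{proof}
Recall that a connection of the form $u\partial_u+u^{-1}B(u)$ over $\K[[u]]$
splits uniquely according to the eigenvalues of $B(0)$. The splitting is
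respected by any map which intertwines two such connections up to an additive
constant. Multiplication by a homogeneous class of $H^*(A)$ is such a map. So
the summand $\cH_\lambda$ of the quantum connection which reduces to
$R_\lambda$ is a free $H^*(A)[[u]]$-module on an even generator
$\sigma=\varepsilon+O(u)$. Write
$$(\nabla+\lambda/u)\,\sigma=\sum_{j\geq0,\ k\geq-1}f_{j,k}u^k\sigma,\qquad
f_{j,k}\in H^{2j}(A).$$
By \eqref{eq:c1}, $f_{0,-1}=f_{1,-1}=0$. Restriction to $F$ takes $\nabla$ to
$\nabla_F-d/2$. Pair the $u^0$ term of the restricted equation with
$\varepsilon|_F$. Since $c_1(F)*$ is self-adjoint and $\deg-2$ is
skew-adjoint, we get $f_{0,0}=-d/2$.

All other nonzero terms have $j+k\geq1$. Let $G$ be the sum of
$f_{j,k}u^k/(j+k)$ over these terms. Then $\nabla+\lambda/u$ acts by $-d/2$ on
$$\cE=\bigoplus\nolimits_ju^{-j}H^{2j}(A)\,e^{-G}\sigma.$$
The series whose terms satisfy $j+k\geq0$ form a ring which contains $e^G$.
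Hence $\cH_\lambda^{ev}\subset\cE[[u]]$ and
$\cH_\lambda^{ev}[u^{-1}]=\cE((u))$.

On the mirror, $R^*$ and $\cH^*$ are direct sums over the connected components
of the critical locus, and each summand depends only on a neighborhood of its
component. (For $\cH^*$, check this modulo $u$.) Each component contributes a
nonzero factor to $R^*$, on which the only eigenvalue of $[W]$ is the critical
value. As $R_\lambda$ is local, exactly one component has critical value
$\lambda$. Take $Y'$ to be the complement of the others.

For a product, the K\"unneth formula and the statement about real parts show
that the generalized eigenspace for the sum of the $\lambda$'s is the tensor
product of the $R_\lambda$'s. The rest of the proof is unchanged.
\end{proof}

\section{Landau-Ginzburg models of abelian type}\label{s:rigidity}

In this section we prove Theorem \ref{thm:rigidity}. Let $(Y,W)$ be of abelian
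type $d$ and dimension $N=d+c$, with critical scheme $Z$. We may assume that
$Y$ is connected and, in the analytic case, quasi-compact. Since $[W]$ is
nilpotent and nonzero, $W$ vanishes on $Z_{red}$ but not on $Y$. The field
$\K$ is abstractly isomorphic to $\C$. We fix an isomorphism, and use it to
apply Hodge theory and integration to algebraic varieties over $\K$.

Multiplying $p$-forms by $u^{N-p}$ turns $ud+dW$ into $d+dW/u$. This gives a
map
\begin{equation}\label{eq:rescale}
\cH^N[u^{-1}]\to\HH^N\bigl(Y,(\Omega^*_Y((u)),\,d+dW/u)\bigr)
\end{equation}
which fixes $[\Omega]$ and takes $\nabla+N/2$ to
$\theta:=u\partial_u-W/u$. We extend it by zero to the other summands of
$\cH^{ev}[u^{-1}]$. Note that $\nabla+N/2=k+c/2$ on $u^k\cE$.

\subsection{Vector fields on the critical locus}
Let $\cK_p$ be the cohomology sheaf of $(\Lambda^*T_Y,\iota_{dW})$ in degree
$-p$. An element of $R^{-1}$ gives a section of $\cK_1$, that is, local vector
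fields which annihilate $W$ and agree modulo $\iota_{dW}\Lambda^2T_Y$. These
preserve the Jacobian ideal and induce a global vector field on $Z$. Where $Z$
is smooth, restriction to $Z$ identifies $\cK_p$ with $\Lambda^pT_Z$.

The first step in both cases of the theorem will be to show that
\begin{equation}\label{eq:generic}
\dim Z\leq d,\text{ and $Z$ is generically smooth along its $d$-dimensional
components.}
\end{equation}

\begin{lemma}\label{l:grading}
Assume \eqref{eq:generic}. Then $R=\Lambda^*(V\oplus V')$ for subspaces
$V\subset R^{-1}$ and $V'\subset R^1$ of dimension $d$, and
$[W]\in\bigoplus_{p\geq2}\Lambda^pV\otimes\Lambda^pV'$. There is a
$d$-dimensional component $Z_1$ of $Z$ on which a basis $v_1,\dots,v_d$ of $V$
gives generically independent vector fields.
\end{lemma}

\begin{proof}
The Jacobian ideal locally contains a regular sequence $f_1,\dots,f_c$. So
$\cK_p=0$ for $p>d$, and $\cK_d$ embeds locally into $\O_Y/(f_1,\dots,f_c)$
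\cite[Theorem 1.6.16]{BH}. Hence $R^k=0$ for $|k|>d$, we have
$R^{-d}=H^0(\cK_d)$, and any nonzero section of $\cK_d$ has support of
dimension $d$.

The ideal $\m$ is graded, so we can choose the $2d$ exterior generators to be
homogeneous, of odd degrees. The product of those of positive degree is
nonzero, so the sum of their degrees is at most $d$. The same argument applies
to those of negative degree. Thus there are $d$ of each kind, and their degrees
are $\pm1$. The form of $[W]$ follows. The nonzero section $v_1\cdots v_d$ of
$\cK_d$ is generically nonzero on some $d$-dimensional component, where it
equals $v_1\wedge\dots\wedge v_d$.
\end{proof}

\begin{lemma}\label{l:homogeneous}
Assume \eqref{eq:generic}. Suppose that there is a generically finite
surjection $S\to Z_1$ from a smooth connected projective variety, such that the
$v_i$ lift to $S$ and $H^0(S,\omega_S)\neq0$. Then $Z$ is an abelian variety of
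dimension $d$, and $V=H^0(T_Z)$.
\end{lemma}

\begin{proof}
Evaluating a nonzero top form on the lifts of the $v_i$ gives a nonzero
constant, so these lifts form a frame of $T_S$. Let $\mathcal J\subset\O_Z$ be
the ideal of $c\times c$ minors of the Hessian of $W$. It cuts out the points
where $\dim T_zZ>d$, and it is stable under the $v_i$. Its pullback to $S$ is a
nonzero ideal which is stable under all vector fields, so it is the unit ideal.
Hence $Z$ is smooth along $Z_1$, and $Z=Z_1$ by connectedness.

The Hessian is now nondegenerate on the normal bundle $\cN$ of $Z$, so
$\omega_Z\simeq\det\cN$ has trivial square. The nonzero section
$v_1\wedge\dots\wedge v_d$ of $\omega_Z^{-1}$ therefore has no zeros. A smooth
connected projective variety with trivial tangent bundle is an abelian variety.
\end{proof}

\subsection{The case of codimension two}\label{ss:codim2}
Assume $c=2$. By functorial resolution of singularities \cite{Tem}, which
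applies in both the algebraic and the analytic setting, there is a projective
morphism $\pi:\tilde Y\to Y$ with $\tilde Y$ smooth, which is an isomorphism
outside $Z$, such that
$$\mathrm{div}(\pi^*W)=\textstyle\sum m_kG_k,\qquad
\mathrm{div}(\pi^*\Omega)=\textstyle\sum(a_k-1)G_k,$$
and $\sum G_k$ has simple normal crossings. A local vector field which
preserves the ideal $(W)$ lifts to a vector field tangent to every $G_k$. To
see this, apply functoriality to its flow, which is formal in the algebraic
case and converges for small times in the analytic case.

Write $G_J=\bigcap_{k\in J}G_k$. Any stratum which maps into $Z$ is a
projective variety, by GAGA in the analytic case. This applies to $G_J$
whenever $|J|\geq2$. We will use Deligne's theorem that logarithmic forms on a
smooth projective variety are closed, and inject into the de Rham cohomology of
the complement of the boundary \cite[3.2.13, 3.2.14]{Del}. Rigid analytic and
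algebraic de Rham cohomology agree for smooth varieties \cite{Kiehl}.

The next lemma is a global version of the relation between the log canonical
threshold and the monodromy, which goes back to Varchenko \cite{Var}.

\begin{lemma}\label{l:lc}
We have $a_k\geq m_k$ for all $k$. Consequently \eqref{eq:generic} holds.
\end{lemma}

\begin{proof}
Suppose that $\ell=\min a_k/m_k$ is less than $1$, and is attained at $k=0$.
Then $G_0$ maps into $Z$, so it is projective. Remove the other $G_k$ from
$\tilde Y$, and let $G^\circ$ be what remains of $G_0$. The connection
$d_\ell=d-\ell\,dW/W$ has no pole on $\mathcal L=\O(-a_0G^\circ)$. So the
residue identifies the complex
$$\mathcal Q^*=\bigl(\Omega^*(*G^\circ)\big/(\Omega^*\otimes\mathcal L),\
d_\ell\bigr),$$
up to quasi-isomorphism, with the de Rham complex of $\mathcal L|_{G^\circ}$
shifted by one. Here $\Omega^*(*G^\circ)$ denotes forms with poles of any order
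along $G^\circ$.

Define numbers $b_j$, $j\in\Z$, by $b_0=1$ and $b_{j-1}=(j-\ell)b_j$. Consider
$$\Omega_Y^*((u))\to\mathcal Q^*,\qquad u^j\psi\mapsto b_jW^j\pi^*\psi.$$
Terms with $j\geq1$ map to zero because $m_0>a_0$, so this is well defined. By
the recursion it takes $d+dW/u$ to $d_\ell$, and $\theta$ to multiplication by
$\ell$. Composing with \eqref{eq:rescale}, we obtain
$$\Phi:\cE((u))\to H^{N-1}_{dR}(G^\circ,\mathcal L),\qquad
\Phi\circ(\nabla+N/2-\ell)=0.$$
The operator $\nabla+N/2-\ell$ acts on $u^k\cE$ by $k+1-\ell\neq0$. It is
therefore onto, and $\Phi=0$.

On the other hand, adjoining an $m_0$-th root of $W$ and normalizing gives a
finite \'etale cover of $G^\circ$ on which $\mathcal L$ is trivial. On this
cover, $\Phi[\Omega]$ is the class of the nonzero form
$\mathrm{Res}(W^{-\ell}\pi^*\Omega)$. The inequalities $a_k\geq\ell m_k$ say
that this form has at most logarithmic poles on a normal crossings
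compactification. By Deligne's theorem $\Phi[\Omega]\neq0$, a contradiction.

Thus the pair $(Y,\mathrm{div}\,W)$ is log canonical. In particular
$\mathrm{div}\,W$ is reduced, so its singular locus $Z$ has codimension at
least $2$. A log canonical plane curve singularity is a node, so the Hessian
has rank $2$ at the general point of each component of codimension $2$.
\end{proof}

Call $G_k$ \emph{essential} if $a_k=m_k$. The logarithmic form
$\sigma=\pi^*(\Omega/W)$ has poles exactly along the essential divisors. For a
set $J$ of essential indices, let $\sigma_J$ be its iterated residue on $G_J$.
This is a top form, nonzero on each component of $G_J$, whose poles are the
intersections with the other essential divisors.

\begin{lemma}\label{l:euler}
Let $\mathcal T=T_Y/\iota_{dW}\Lambda^2T_Y$. There is a section $e$ of
$\mathcal T$ with $e(W)=W$. If $J$ is a set of at least two essential indices,
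then $e$ and the $v_i$ induce global vector fields on $G_J$.
\end{lemma}

\begin{proof}
The complex $[\mathcal T\to\O_Y]$, in degrees $-1$ and $0$, is a quotient
algebra of $(\Lambda^*T_Y,\iota_{dW})$. It has no hypercohomology in degree
$-2$. By Lemma \ref{l:grading}, $[W]$ lies in the ideal generated by $R^{-2}$,
so it maps to zero in $\HH^0([\mathcal T\to\O_Y])$. This means that $W$ is in
the image of $H^0(\mathcal T)$, which gives $e$.

Local representatives of $e$ and of the $v_i$ lift to $\tilde Y$, and the lifts
are tangent to $G_J$. Two representatives differ by $\chi=\iota_{dW}B$ for a
bivector $B$, and its lift $\tilde\chi$ satisfies
$$\iota_{\tilde\chi}\sigma=\pm\frac{dW}{W}\wedge\pi^*(\iota_B\Omega).$$
The form $\pi^*(\iota_B\Omega)$ has no poles, so the iterated residue of the
right side along two or more divisors is zero. The residue of the left side on
$G_J$ is $\pm\iota_{\tilde\chi}\sigma_J$. Hence $\tilde\chi$ vanishes on $G_J$.
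\end{proof}

The proof of the next lemma is modelled on the positivity argument which shows
that a nontrivial semistable degeneration of Calabi-Yau varieties has infinite
monodromy.

\begin{lemma}\label{l:triple}
No three essential divisors have a common point.
\end{lemma}

\begin{proof}
Let $r$ be the largest number of essential divisors with a common point, and
suppose that $r\geq3$. Below, $I$ and $J$ denote sets of $r$ and $r-1$
essential indices. By Lemma \ref{l:euler}, $e$ is a vector field on the
projective varieties $G_I$ and $G_J$, which we now view as complex manifolds.
The forms $\iota_e\sigma_I$ and $\iota_e\sigma_J$ are logarithmic, hence
closed. Therefore
\begin{equation}\label{eq:stokes}
\int_{G_I}e(f)\,|\sigma_I|^2=0,\qquad\int_{G_J}e(f)\,|\sigma_J|^2=0
\end{equation}
for smooth functions $f$, required in the second case to vanish near the poles
of $\sigma_J$. The form $\sigma_I$ has no poles.

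For every $k$, essential or not, $e$ acts on the line bundle
$L_k=\O(-G_k)|_{G_I}$ as a first order operator. This action is globally
defined: it is determined by the vector field on $G_I$ if $k\notin I$, and by
the one on $G_{I\setminus k}$ if $k\in I$. Choose a Hermitian metric on $L_k$.
The function
$$\vartheta_k=e(s)/s-e(\log\|s\|^2)$$
does not depend on the local frame $s$. By \eqref{eq:stokes}, the number
$\tau_{I,k}=\int_{G_I}\vartheta_k|\sigma_I|^2$ does not depend on the metric.
Since $W$ trivializes $\bigotimes L_k^{m_k}$ and $e(W)=W$, we have
\begin{equation}\label{eq:volume}
\sum\nolimits_km_k\tau_{I,k}=\int_{G_I}|\sigma_I|^2.
\end{equation}

On a stratum not contained in $G_k$, let $\rho_k$ be the squared norm of the
canonical section of $\O(G_k)$. Then $e(\log\rho_k)$ extends smoothly across
$G_k$, and is given by the same formula as $\vartheta_k$. If $k\notin I$, we
apply \eqref{eq:stokes} to $f=\log(\rho_k+\epsilon)$ and let $\epsilon\to0$.
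By dominated convergence, $\tau_{I,k}=0$.

On $G_J$, the poles of $\sigma_J$ are the disjoint divisors $G_{J\cup k}$, for
essential $k\notin J$. Let $\rho$ be the product of the corresponding
$\rho_k$. Let $\psi:\R\to[0,1]$ be smooth, equal to $0$ near $-\infty$ and to
$1$ near $+\infty$, and apply \eqref{eq:stokes} to $f=\psi(\log\rho+t)$. As
$t\to+\infty$, the measures $\psi'(\log\rho+t)|\sigma_J|^2$ converge to a
positive multiple of $\sum_k|\sigma_{J\cup k}|^2$. Hence
$\sum_k\tau_{J\cup k,k}=0$.

Set $m_J=\prod_{j\in J}m_j$. Summing over $J$ and using \eqref{eq:volume}, we
find
$$0=\sum_J\frac1{m_J}\sum_k\tau_{J\cup k,k}
=\sum_I\frac1{m_I}\sum_{k\in I}m_k\tau_{I,k}
=\sum_I\frac1{m_I}\int_{G_I}|\sigma_I|^2>0,$$
a contradiction.
\end{proof}

At a general point of $Z_1$ the divisor of $W$ has a node. The proper transform
of a component through $Z_1$ is essential, and the residue of $\sigma$ on it
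has a pole along a divisor $S$ which dominates $Z_1$. So $S$ is a component of
$G_J$ for a pair $J$ of essential indices. The $v_i$ lift to $S$ by Lemma
\ref{l:euler}, and $\sigma_J$ has no poles by Lemma \ref{l:triple}. Thus Lemma
\ref{l:homogeneous} applies.

\subsection{Quasi-projective models of any dimension}\label{ss:anycodim}
Now assume that $Y$ is quasi-projective. We replace the log canonical
threshold by the minimal exponent, and use the following facts from Saito's
theory.

\begin{enumerate}
\item[(a)] The $\mathcal D_Y$-module $\mathcal B=(\O_Y[u^{\pm1}],d+dW/u)$ has
an exhaustive decreasing filtration $\cV^\alpha$ by
$\mathcal D_Y[\theta]$-submodules, indexed discretely by $\Q$, such that
$u\cV^\alpha=\cV^{\alpha+1}$ and $\theta-\alpha$ is nilpotent on
$\gr_\cV^\alpha$. Give $\gr_\cV^\alpha$ the filtration induced by
$F_p\mathcal B=u^{-p}\O_Y[u]$, and the monodromy filtration $\cW$ of
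$\theta-\alpha$, centered at $0$. Up to shifts of the filtrations, it is then a
monodromy eigenspace of the mixed Hodge module of vanishing cycles of $W$. The
largest $\alpha$ with $1\in\cV^\alpha$ is the minimal exponent of $W$. (This is
the microlocal $V$-filtration, with $u=-\partial_t^{-1}$ and
$\theta=\partial_tt$; see \cite[\S2]{Sa94} and \cite[\S2]{DM}.)

\item[(b)] At a general point of a component of $Z$ of codimension $r$, the
minimal exponent is at most $r/2$, with equality if and only if $Z$ is smooth
there. Indeed it can be computed on a transversal slice \cite{DMST}, and a
singular point of a hypersurface in $r$ variables has minimal exponent at most
$r/2$, with equality exactly for an ordinary double point \cite[\S6]{DM}.

\item[(c)] If $M$ underlies a mixed Hodge module with projective support and
$F_{-1}M=0$, then $H^0(\omega_Y\otimes F_0M)$ injects into
$\HH^N(\Omega_Y^*\otimes M)$. This is strictness of the direct image
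\cite[Theorem 2.14]{Sa90}.

\item[(d)] The filtration induced by $\cW$ on
$\HH^*(\Omega_Y^*\otimes\gr_\cV^\alpha)$ is the monodromy filtration
\cite[Proposition 5.3.4]{Sa88}. This is stated there for projective morphisms.
It applies here because $W$ extends to a projective morphism from a smooth
variety to $\mathbb A^1$, and $Z$ is a connected component of the critical
locus of the extension.
\end{enumerate}

Let $\alpha$ be the minimal exponent, let $M=\gr^\alpha_\cV$, and let
$\delta\neq0$ be the image of $1$ in $M$. Since
$u\O_Y[u]\subset\cV^{\alpha+1}$, we have $F_{-1}M=0$ and $F_0M=\O_Y\delta$.

\begin{lemma}\label{l:pure}
We have $\alpha\geq c/2$ and $\delta\in\cW_0M$.
\end{lemma}

\begin{proof}
The quotient $\mathcal B/\cV^{>\alpha}$ is the direct sum of its generalized
$\theta$-eigenspaces, and the one for $\alpha$ is $M$. Projecting onto it
gives a $\mathcal D_Y[\theta]$-linear map $\O_Y((u))\to M$ which kills
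$u\O_Y[[u]]$. Together with \eqref{eq:rescale}, this defines
$$\Phi:\cE((u))\to\HH^N(\Omega_Y^*\otimes M).$$
The map $\Phi$ takes $\nabla+N/2$ to $\theta$ and kills $u\cH^{ev}$. By (c),
$\Phi[\Omega]=[\Omega\otimes\delta]$ is nonzero.

Write $[\Omega]=\sum_{k\geq0}u^ks_k$ with $s_k\in\cE$. The tail of this series
lies in $u\cH^{ev}$. Since $\theta-\alpha$ is nilpotent on the target,
$\Phi(u^ks_k)=0$ unless $k+c/2=\alpha$. Hence $\alpha\geq c/2$ and
$(\theta-\alpha)\Phi[\Omega]=0$.

The kernel of a nilpotent operator lies in step $0$ of its monodromy
filtration. By (d), the class $[\Omega\otimes\delta]$ therefore vanishes in the
de Rham cohomology of $M/\cW_0M$. By (c) applied to this quotient,
$\delta\in\cW_0M$.
\end{proof}

Together with (b), the inequality $\alpha\geq c/2$ gives \eqref{eq:generic}.
Let $Z_1$ be as in Lemma \ref{l:grading}, and let $Z_1^\circ$ be the open subset
where $Z$ is smooth. By (b), $\alpha=c/2$ and $\delta$ is nonzero on
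$Z_1^\circ$. There $M$ is the vanishing cycle module of a Morse-Bott function,
so it is a variation of Hodge structure of rank one with monodromy in
$\{\pm1\}$. Let $M_1$ be the summand of $\gr^\cW_0M$ with strict support $Z_1$.
By Lemma \ref{l:pure}, $\Omega\otimes\delta$ gives a nonzero section of
$\omega_Y\otimes F_0M_1$.

Both $Z_1$ and $Z_1^\circ$ are preserved by $\mathrm{Aut}^0(Z)$. So the $v_i$
lift to logarithmic vector fields on a functorial log resolution of
$(Z_1,Z_1\setminus Z_1^\circ)$. They lift further to its normalization in the
connected cover of $Z_1^\circ$, of degree at most $2$, which kills the
monodromy, and then to a functorial resolution $p:S\to Z_1$ of that
normalization. A pure Hodge module with strict support is determined by its
generic part. Hence, up to a Tate twist, $M_1$ is a direct summand of the
degree $0$ direct image of the constant Hodge module on $S$
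\cite[Theorem 5.3.1]{Sa88}. The lowest Hodge piece of this direct image is
$p_*\omega_S$. It follows that $H^0(S,\omega_S)\neq0$, and Lemma
\ref{l:homogeneous} applies again.

\subsection{The class of the superpotential}
In both cases we now know that $Z$ is an abelian variety with $T_Z=V\otimes\O_Z$.
The multiplicative spectral sequence
$H^q(Z,\Lambda^pT_Z)\Rightarrow R^{q-p}$ degenerates, since both sides have
dimension $2^{2d}$. It identifies $V'$ with $H^1(\O_Z)$, and $w$ with the
leading term of $[W]$ in $H^2(\Lambda^2T_Z)$.

Let $\kappa:V^*=H^0(\Omega^1_Z)\to H^1(\cN^*)$ be the connecting map of the
conormal sequence. Let $\langle\cdot,\cdot\rangle$ be the symmetric pairing on
$\cN^*$ inverse to the Hessian.

\begin{lemma}[cf.\ \cite{Tel}]\label{l:teleman}
Up to an overall sign,
$\iota_\xi\iota_{\xi'}w=\langle\kappa(\xi)\cup\kappa(\xi')\rangle\in H^2(\O_Z)$.
\end{lemma}

\begin{proof}
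The function $W$ lies in the square of the Jacobian ideal. So on the members of
an affine or affinoid cover we can write $W=g_i(dW,dW)$, with $g_i$ symmetric.
The vector fields $e_i=g_i(dW,\cdot)$ vanish on $Z$ and satisfy $e_i(W)=W$. Let
$\mathsf h$ be the Hessian. Differentiating twice along $Z$ gives
$\mathsf h=2\mathsf hg_i\mathsf h$. Hence $\Pi_i=2g_i\mathsf h$ is a projector
of $T_Y|_Z$ with kernel $T_Z$, and the linearization of $e_i$ is
$\frac12\Pi_i$.

The class of $e_j-e_i$ in $\cK_1=T_Z$ is zero, so
$e_j-e_i=\iota_{dW}B_{ij}$ for some bivectors $B_{ij}$. Then $W$ is
cohomologous, up to sign, to the \v{C}ech cocycle $B_{jk}-B_{ik}+B_{ij}$. The
restriction of this cocycle to $Z$ therefore represents $\pm w$.

Lift $\xi$ to $\xi_i=\xi\circ(1-\Pi_i)$, so that $\xi_{ij}=\xi_j-\xi_i$
represents $\kappa(\xi)$. Linearizing the equation for $B_{ij}$ along $Z$ gives
$$B_{ij}(\chi,\tilde\xi)=-\tfrac12\langle\chi,\xi_{ij}\rangle$$
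for every $\chi\in\cN^*$ and every lift $\tilde\xi$ of $\xi$. The cocycle
$(B_{jk}-B_{ik}+B_{ij})(\xi_i,\xi'_i)$ differs from the coboundary of the
cochain $B_{ij}(\xi_i,\xi_i')$ by
$$B_{jk}(\xi_i,\xi'_i)-B_{jk}(\xi_j,\xi'_j)
=\tfrac12\langle\xi_{ij},\xi'_{jk}\rangle
-\tfrac12\langle\xi'_{ij},\xi_{jk}\rangle.$$
By graded commutativity, this represents
$\langle\kappa(\xi)\cup\kappa(\xi')\rangle$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:rigidity}]
Since $\kappa(\xi)$ has odd degree, its $(c+1)$-st cup power lies in the
summand $H^{c+1}(\Lambda^{c+1}\cN^*)$ of $H^{c+1}((\cN^*)^{\otimes(c+1)})$.
This summand is zero because $\cN$ has rank $c$. By Lemma \ref{l:teleman},
$(\iota_\xi\iota_{\xi'}w)^{c+1}$ is a contraction of this power with that of
$\kappa(\xi')$. This proves (1).

Suppose that $Y$ is quasi-projective. The Chern class of an ample line bundle
restricts to a nonzero element
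$$\Theta=\textstyle\sum_j\xi^j\otimes v'_j\in H^1(\Omega^1_Z)=V^*\otimes V'.$$
It comes from $H^1(\Omega_Y^1|_Z)$, so $\sum_j\kappa(\xi^j)\cup v_j'=0$. By
Lemma \ref{l:teleman}, $\sum_jv'_j\wedge\iota_{\xi^j}\iota_{\xi'}w=0$ for every
$\xi'\in V^*$. This says that $\Theta w\in V\otimes\Lambda^3V'$ is killed by
every contraction $\iota_{\xi'}$. Hence $\Theta w=0$, which proves (2).
\end{proof}

\section{Non-existence of mirrors}\label{s:proofs}

It remains to check that the tensors of Section \ref{s:examples} violate
Theorem \ref{thm:rigidity}. The splitting $U=V\oplus V'$ is not known in
advance, so we have to consider all possible ones. Throughout,
$\mathfrak{gl}(U)$ acts on $\Lambda^*U$ by derivations.

\subsection{The 8-fold and its powers}

\begin{lemma}\label{l:blocks}
Let $U=U_0\oplus U_1\oplus\dots\oplus U_{3k}$. For $i\geq1$, assume that
$\dim U_i=4$, and let $\eta_i\in\Lambda^2U_i$ be nondegenerate. Let
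$w=\sum M_{ij}\eta_i\eta_j$, where $M$ is block diagonal and each of its $k$
blocks is a nonzero multiple of the matrix of $q$. For any splitting
$U=V\oplus V'$ with $w\in\Lambda^2V\otimes\Lambda^2V'$, there exist
$\xi,\xi'\in V^*$ with $(\iota_\xi\iota_{\xi'}w)^{3k}\neq0$.
\end{lemma}

\begin{proof}
Let $\Gamma$ act by $-1$ on $V$ and by $1$ on $V'$, so that $\Gamma w=0$. Write
$\Gamma\eta_i=\sum_j\psi_{ij}$, with $\psi_{ii}\in\Lambda^2U_i$ and
$\psi_{ij}\in U_i\otimes U_j$ for $j\neq i$. For $i\geq1$ and $j\neq i$, the part
of $\frac12\Gamma w$ which has odd degree in both $U_i$ and $U_j$ is
$$\sum\nolimits_l(M_{il}\psi_{ij}+M_{jl}\psi_{ji})\,\eta_l,$$
where the second term is absent if $j=0$. The summands have different
multidegrees, and multiplication by $\eta_l$ is injective on $U_i\otimes U_j$.
The rows of $M$ are independent, so $\psi_{ij}=0$. Thus $\Gamma$ preserves $U_i$
for $i\geq1$.

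For $i\neq j$ in the same block, the component of $\Gamma w$ in
$\Lambda^2U_i\otimes\Lambda^2U_j$ gives $\psi_{ii}\eta_j+\eta_i\psi_{jj}=0$.
Hence $\psi_{ii}=t_i\eta_i$ with $t_i+t_j=0$. A block has three indices, so all
$t_i$ vanish. Therefore $U_i=V_i\oplus V'_i$ with $V_i\subset V$ and
$V'_i\subset V'$ of dimension $2$, and $\eta_i$ is a nondegenerate element of
$V_i\otimes V_i'$.

Choose $\xi,\xi'$ to be independent on each $V_i$. Then the $6k$ vectors
$\iota_\xi\eta_i$, $\iota_{\xi'}\eta_i$ are independent, so the 2-form
$$\iota_\xi\iota_{\xi'}w=\pm2\sum M_{ij}\,\iota_\xi\eta_i\wedge
\iota_{\xi'}\eta_j$$
has rank $6k$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main}\,(2) and \ref{thm:anydim}\,(1)]
For the variety of Theorem \ref{thm:main} we have $d=n-2$ and
$\eta_i=\gamma_{2i-1}h_{2i-1}+\gamma_{2i}h_{2i}$, with all $\gamma_j\neq0$. So
$w$ is as in Lemma \ref{l:blocks}, with $k=1$. Suppose there is a mirror of
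dimension at most $n$. Replacing $(Y,W)$ by $(Y\times\mathbb A^1,W+t^2)$ changes
neither $(R^*,[W])$ nor $(\cH^{ev},\nabla)$, so we may assume that its dimension
is $n=d+2$. By Corollary \ref{cor:abelian} and Theorem
\ref{thm:rigidity}\,(1), $(\iota_\xi\iota_{\xi'}w)^3=0$ for all $\xi,\xi'$. This
contradicts Lemma \ref{l:blocks}.

For the $k$-th power of the 8-fold we have $d=6k$. The same three results show
that a quasi-projective mirror has $c\geq3k$, hence dimension at least $9k$.
\end{proof}

\subsection{An 11-fold with no quasi-projective mirror}

\begin{lemma}\label{l:generic}
Let $U=U'\oplus U''$, with both summands of dimension $9$. For
$(\eta_1,\eta_2,\eta_3)$ in a nonempty Zariski open subset of
$(U'\otimes U'')^3$, the annihilator of $q(\eta)$ in $\mathfrak{gl}(U)$ has
dimension $1$.
\end{lemma}

\begin{proof}
Choose bases $u'_j$ and $u''_j$, and view the $\eta_i$ as $9\times9$ matrices.
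Consider the following open conditions:
\begin{enumerate}
\item[(i)] the $\eta_i$ are independent, and every relation
$\sum\psi_i\eta_i=0$ with $\psi_i\in\Lambda^2U$ is a combination of the three
relations $\eta_i\eta_j=\eta_j\eta_i$;
\item[(ii)] only the scalars in $\mathfrak{gl}_3$ preserve the polynomial
$\det(\sum t_i\eta_i)$ up to scale;
\item[(iii)] the common annihilator of the $\eta_i$ in $\mathfrak{gl}(U)$ has
dimension $1$.
\end{enumerate}
We first check that each of them holds for some triple.

For (i), take the $\eta_i$ to be nondegenerate on three complementary subspaces
of dimension $6$. On the exterior algebra of such a subspace, multiplication by
$\eta_i$ is injective in degrees at most $2$. By the K\"unneth formula, the
Koszul complex of $(\eta_1,\eta_2,\eta_3)$ has no first homology in total
degree $4$.

For (ii), take general diagonal matrices. The polynomial then defines nine
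general lines.

For (iii), let $\eta_1$ be the identity matrix and let $\eta_2$ be diagonal with
distinct entries. Let $\eta_3=(c_{jk})$ have nonzero entries, with
$c_{12}c_{23}c_{31}\neq c_{21}c_{32}c_{13}$. Viewing the $\eta_i$ as maps
$U^*\to U$, an element $\Gamma$ of the annihilator commutes with
$\eta_2\eta_1^{-1}$ and $\eta_3\eta_1^{-1}$. The first condition shows that it
preserves each plane $\langle u_j',u_j''\rangle$, where it acts by a matrix
$\Gamma_j$, traceless since $\Gamma\eta_1=0$. The second shows that
$\mathrm{diag}(c_{jk},c_{kj})$ conjugates $\Gamma_k$ to $\Gamma_j$. So
$\Gamma_1$ determines $\Gamma$. Going around the triangle $1,2,3$, we see that
$\Gamma_1$ commutes with a non-scalar diagonal matrix, so it is diagonal.

Now assume all three conditions, and let $\Gamma q(\eta)=0$. By (i) and the
nondegeneracy of $q$, the operator $\Gamma$ preserves the span of the $\eta_i$.
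It acts on $\Lambda^{18}U$ by a scalar, so its action on this span preserves
the polynomial $(\sum t_i\eta_i)^9$ up to scale. By (ii) it acts on the span by
a scalar. This scalar is zero, since $q(\eta)\neq0$ by (i). We conclude by
(iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:anydim}\,(2)]
Let $A=C^9$. The $81$ homomorphisms $z_j$, $z_j+z_k$ and $z_j+\sqrt{-1}\,z_k$
(with $j<k$) from $A$ to $C$ have connected fibers, and the classes of these
fibers form a basis of $H^{1,1}(A)=H^{1,0}\otimes H^{0,1}$. Use each of them
three times, once for each value of $\nu$, and add general constants so that
the divisors $H_i$ have normal crossings. The construction of
\S\ref{ss:setup} gives an 11-fold $X$ with a simple normal crossings
anticanonical divisor.

Start from a rational K\"ahler class, and let each $\epsilon_i$ vary over the
rational numbers in a small interval. Then $(\gamma_1,\dots,\gamma_m)$ ranges
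over a product of infinite subsets of $\K$, which is Zariski dense in $\K^m$.
So $(\eta_1,\eta_2,\eta_3)$ ranges over a Zariski dense subset of
$(H^{1,1}(A)\otimes\K)^3$. By Lemma \ref{l:generic}, there is a rational
K\"ahler class for which the annihilator of $q(\eta)$ has dimension $1$.

Suppose that $X$ has a quasi-projective mirror for this class. By Corollary
\ref{cor:abelian} and Theorem \ref{thm:rigidity}\,(2), the annihilator contains
a nonzero nilpotent element. It also contains the operator which is $-1$ on $V$
and $1$ on $V'$. These two are linearly independent, a contradiction.
\end{proof}

\end{document}
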